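# The $f$- and $f'$-invariants of the double transfer from one cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell computed the $f$-invariant of Laures and the $f'$-invariant of Behrens on the image of the algebraic double $S^1$-transfer. We give a short proof of both formulas, for all comodule primitives. The transfer is represented by an explicit function of three formal group laws. One value of this function is $f$, and a second value then gives $f'$. No chromatic factorization of the transfer is needed.

## 1. The theorem

Everything is localized at $\Lambda$, where $\Lambda=\mathbb Z[1/6]$ for statements about $f$, and $\Lambda=\mathbb Z_{(p)}$ with $p\ge5$ for statements about $f'$. In the second case $\gamma\in\mathbb Z$ is a topological generator of $\mathbb Z_p^\times$, and $R/p^\infty$ means $R_{\mathbb Q}/R$. Ext is taken over $MU_*MU$.

Let $P=\Sigma^\infty\mathbb{CP}^\infty_+$, and let $P_{-1}$ be the Thom spectrum of the negative of the canonical line bundle. The cofibration $\mathbb S^{-2}\to P_{-1}\to P$ is short exact in $MU$-homology, and remains so after smashing with $P$. The *algebraic double transfer* is the composite of the connecting maps for the first and then the second factor:
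$$
\operatorname{tr}\colon \operatorname{Ext}^{0,2k-4}(MU_*(P\wedge P))\to\operatorname{Ext}^{1,2k-2}(MU_*P)\to\operatorname{Ext}^{2,2k}(MU_*),\qquad k\ge2 .
$$
Its source is the group of primitives, which embeds in $H_{2k-4}(P\wedge P;\mathbb Q)$. Let $p_s$ be $s!$ times the standard generator of $H_{2s}(P)$. Every primitive then has the form
$$
x=\sum_{s+t=k-2}a_{st}\;p_s\otimes p_t,\qquad a_{st}\in\mathbb Q .
$$
The coefficients need not lie in $\Lambda$.

Following Miller [Mi], define the reduced Bernoulli numbers of a formal group law $F$ by
$$
h_F(S):=\frac1{\exp_F S}-\frac1S=\sum_{s\ge0}\overline B^{F}_{s+1}\frac{S^s}{s!}.
$$
We use three laws.

- $H$ is the additive law, so $h_H=0$.
- $K$ is the law of a complex orientation of $KU$, over $KU_*=\Lambda[u^{\pm1}]$. The usual choice has $\exp_KS=(e^{uS}-1)/u$, but any orientation will do.
- $E$ is the Weierstrass law of elliptic homology, over $M=Ell_*=\Lambda[c_4,c_6,\Delta^{-1}]$. Its coefficients are holomorphic modular forms. We write $M_k$ for the forms of weight $k$.

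Put $D=KU_*Ell$, a subring of $D_{\mathbb Q}=M_{\mathbb Q}[u^{\pm1}]$. Setting $u=1$ identifies $D_{2k}$ with the ring of divided congruences [L]. On $\operatorname{Ext}^{2,2k}(MU_*)$ we have invariants
$$
f\in \frac{D_{2k,\mathbb Q}}{D_{2k}+M_{k,\mathbb Q}+u^kM_{0,\mathbb Q}},
\qquad
f''\in\frac{D_{2k,\mathbb Q}}{D_{2k}+M_{k,\mathbb Q}} .
$$
Here $f''$ is Powell's notation for $f'$ followed by a natural injection. The definitions are recalled in §2.

**Theorem** (Powell [P, Theorem 7.5, Corollary 7.6, Theorem 7.10]). *For every primitive $x=\sum a_{st}\,p_s\otimes p_t$,*
$$
f(\operatorname{tr}x)=\sum a_{st}\,\overline B^E_{s+1}\overline B^K_{t+1}=-\sum a_{st}\,\overline B^K_{s+1}\overline B^E_{t+1},\tag{a}
$$
$$
f''(\operatorname{tr}x)=\sum a_{st}\left(\overline B^E_{s+1}\overline B^K_{t+1}+\overline B^K_{s+1}\overline B^K_{t+1}\,\frac{\gamma^{s+1}(1-\gamma^{t+1})}{\gamma^{s+t+2}-1}\right).\tag{b}
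$$

### Earlier proofs

Miller [Mi] treated the single transfer. Powell proves (a) using the chromatic factorization of the single transfer, coaction formulas, an auxiliary class in $\operatorname{Ext}^1$, and base change to elliptic homology.

His proof of (b) rests on Hilditch's theorem [BCGHRW, Theorem 5.2], which factors the double transfer through a map of spectra $P\wedge P\to\mathbb S^{-4}/(p^\infty,v_1^\infty)$. That map is built using nonconnective $\operatorname{Im}J$-theory. The fraction in (b) comes from Hilditch's explicit formula, carried over to $MU$-homology by the Hattori–Stong theorem. I know of no other proof of (b).

For double transfers of framed manifolds, von Bodecker obtains a level-three version of (a) from manifolds with corners [vB1, Lemma 5.7]; see [vB2] for the quaternionic case. That method needs a spherical class and does not treat $f'$. Behrens and Laures [BL, Theorem 4.2] express $f$ in terms of $f'$.

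### What is new

Regard a 2-cocycle $z$ as a function of three formal group laws. The definition of $f$ says that $f[z]=z(H,K,E)$. The new step (Lemma 2) is an equally direct formula for $f'$, valid for every 2-cocycle of degree $2k>0$:
$$
f''[z]=z(H,K,E)+\frac{z(H,K,K^\gamma)}{\gamma^k-1}.
$$
Here $K^\gamma$ is $K$ with $u$ replaced by $\gamma u$. The theorem follows by substituting the transfer cocycle (Lemma 1), which we find by applying Miller's calculation twice in logarithmic coordinates.

Hilditch's theorem, $\operatorname{Im}J$-theory, the chromatic spectra and the coaction formulas all drop out of the proof, and the fraction in (b) is derived rather than quoted.

## 2. Definitions

### Cochains

The cobar complex computing $\operatorname{Ext}(MU_*X)$ is $A^n(X)=\pi_*(MU^{\wedge(n+1)}\wedge X)$. Write $A^n=A^n(\mathbb S)$. By the theorems of Quillen and Landweber–Novikov, $A^n$ is torsion-free and classifies chains $F_0\to\dots\to F_n$ of strict isomorphisms of formal group laws [A2, Part II], [R].

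Over a $\mathbb Q$-algebra, any two laws are strictly isomorphic in a unique way. So a cochain $c\in A^n_{\mathbb Q}$ has a value $c(F_0,\dots,F_n)\in R_{\mathbb Q}$ on any laws over a torsion-free $\Lambda$-algebra $R$. This value lies in $R$ if $c\in A^n$ and the laws are strictly isomorphic over $R$. The differential is
$$
(dc)(F_0,\dots,F_{n+1})=\sum_i(-1)^i\,c(F_0,\dots,\widehat{F_i},\dots,F_{n+1}).
$$

We need three standard strict isomorphisms.

- $K\cong E$ over $D$, since both come from orientations of $KU\wedge Ell$.
- $K\cong K^\gamma$ over $\mathbb Z_{(p)}[u^{\pm1}]$. For the usual $K$ the isomorphism is $((1+uX)^\gamma-1)/(\gamma u)$, and every other $K$ is strictly isomorphic to the usual one.
- The $q$-expansion of $E$ is strictly isomorphic to $K$ over $\Lambda[[q]][u^{\pm1}]$, since the formal group of the Tate curve is multiplicative.

### The invariant $f$

The invariant $f$ is induced on 2-cocycles by
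$$
MU^{\wedge3}\to Ell^{\wedge3}\xrightarrow{\ ch^0q^0\,\wedge\, q^0\,\wedge\,1\ }H\mathbb Q\wedge KU\wedge Ell ,
$$
where $q^0$ takes the constant Fourier coefficient and $ch^0$ is the degree-zero Chern character [BL, §4]. In other words $f[z]=z(H,K_0,E)$, where $K_0$ is the law $E$ at $q=0$. The cocycle identity on $(H,K,K_0,E)$ gives
$$
z(H,K_0,E)-z(H,K,E)=z(K,K_0,E)-z(H,K,K_0).
$$
The right side lies in $D_{2k}+\mathbb Qu^k$, because $K_0\cong K\cong E$ over $D$. Hence
$$
f[z]=z(H,K,E).\tag{1}
$$

### The invariant $f'$

Let $v_1\in MU_{2p-2}$ be the coefficient of $X^p$ in the $p$-series. Let $\partial_1$ and $\partial_2$ be the connecting maps of the short exact sequences
$$
MU_*\to MU_{*,\mathbb Q}\to MU_*/p^\infty,\qquad MU_*/p^\infty\to v_1^{-1}MU_*/p^\infty\to MU_*/(p^\infty,v_1^\infty).
$$
For $p$ odd and $k>0$, each $\xi\in\operatorname{Ext}^{2,2k}(MU_*)$ equals $\partial_1\partial_2\bar\varphi$ for a unique primitive $\bar\varphi\in MU_*/(p^\infty,v_1^\infty)$ [MRW]. By definition, $f'(\xi)$ is the image of $\bar\varphi$ in $M/(p^\infty,v_1^\infty)$; see [B] and [BL, §3]. We use [MRW] only through this definition.

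Modulo $p$, the element $v_1$ is invariant under strict isomorphism, and it equals $u^{p-1}$ for the usual $K$. Thus, for $R=KU_*$ or $R=D$,
$$
v_1(F)\equiv u^{p-1}\pmod{pR}\qquad\text{whenever }F\cong K\text{ over }R.\tag{2}
$$
In particular $v_1(F)$ acts bijectively on $R/p^\infty$. Evaluation on such laws therefore extends uniquely to an $A^n$-linear map $v_1^{-1}A^n/p^\infty\to R/p^\infty$, and the formula for $d$ still holds.

If $\varphi\in v_1^{-1}MU_*/p^\infty$ lifts $\bar\varphi$, then by definition
$$
f''(\xi)=\varphi(E)\mod D_{2k}+M_{k,\mathbb Q}.\tag{3}
$$
This determines $f'(\xi)$. Indeed, $M/p^\infty\to D/p^\infty$ is injective by the $q$-expansion principle, and it stays injective after inverting $v_1$.

## 3. The proof

Let $S,T\in H^2(P\wedge P)$ be the two first Chern classes. Write $\langle\,\cdot\,\rangle$ for pairing with $x$, extended linearly to power series over any $\mathbb Q$-algebra. Since $\langle S^sT^t\rangle=s!\,t!\,a_{st}$, we have
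$$
\langle h_F(S)\,h_G(T)\rangle=\sum a_{st}\,\overline B^F_{s+1}\overline B^G_{t+1}.\tag{4}
$$
Abbreviate $h_j=h_{F_j}$ and $e_j=\exp_{F_j}$.

**Lemma 1.** *The class $\operatorname{tr}x$ is represented by each of the cocycles*
$$
z=\big\langle (h_2-h_1)(S)\,(h_1-h_0)(T)\big\rangle,\qquad z'=-\big\langle (h_1-h_0)(S)\,(h_2-h_1)(T)\big\rangle .
$$

*Proof.* All spectra $X$ below have free $MU$-homology. So $A^n(X)$ embeds in $A^n_{\mathbb Q}\otimes H_*(X;\mathbb Q)$, where the differential is $d\otimes1$. We view its elements as functionals on cohomology.

Let $Y$ be $P$ or $\mathbb S$, and let $\mu\in A^n(P\wedge Y)$ be a cocycle. We compute its image $\delta\mu$ under the connecting map of
$$
\Sigma^{-2}Y\to P_{-1}\wedge Y\to P\wedge Y .
$$
Choose $j\in\{0,\dots,n\}$ and orient $MU^{\wedge(n+1)}$ by its $j$th factor. The Euler class is then $e_j(S)$. By the Thom isomorphism, $A^n(P_{-1})$ is free on the duals of the $e_j(S)^r$ with $r\ge-1$, and $A^n(P)$ is free on those with $r\ge0$. So $\mu$ has a lift $\tilde\mu\in A^n(P_{-1}\wedge Y)$ that vanishes on $g/e_j(S)$ for all $g\in H^*(Y;\mathbb Q)$.

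Now $1/S=1/e_j(S)-h_j(S)$, and $1/S$ restricts to the generator on the bottom cell. Therefore
$$
(\delta\mu)(g)=d\big(\tilde\mu(g/S)\big)=-d\big(\mu(h_j(S)\,g)\big).
$$

For $\mu=x$ this gives $(\delta x)(g)=-\langle(h_1-h_0)(S)\,g(T)\rangle$. Applying it again, in the variable $T$, shows that $\operatorname{tr}x$ is represented by
$$
d\,\big\langle (h_1-h_0)(S)\,h_j(T)\big\rangle\qquad\text{for either } j=0\text{ or }j=1 .
$$
For $j=0$ this is
$$
\big\langle (h_2-h_1)(S)\,h_1(T)-(h_2-h_0)(S)\,h_0(T)+(h_1-h_0)(S)\,h_0(T)\big\rangle=z .
$$
For $j=1$ it is
$$
\big\langle (h_2-h_1)(S)\,h_2(T)-(h_2-h_0)(S)\,h_2(T)+(h_1-h_0)(S)\,h_1(T)\big\rangle=z'.\qquad\square
$$

**Lemma 2.** *For every $p$-local cocycle $z\in A^2$ of degree $2k>0$,*
$$
f''[z]=z(H,K,E)+\frac{z(H,K,K^\gamma)}{\gamma^k-1}.
$$

*Proof.* Take $\varphi$ as in (3). The equation $[z]=\partial_1\partial_2\bar\varphi$ says that $d\varphi\in A^1/p^\infty$ has a lift $c\in A^1_{\mathbb Q}$ with $dc=z$. In particular
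$$
z(H,F,G)=c(F,G)-c(H,G)+c(H,F).
$$
Subtract from $\varphi$ the class of $c(H,-)\in A^0_{\mathbb Q}$. This does not change $\bar\varphi$, and now $d\varphi=z(H,-,-)$ in $A^1/p^\infty$.

Evaluate this identity on $(K,E)$ and on $(K,K^\gamma)$. Since $\varphi$ has degree $2k$, we have $\varphi(K^\gamma)=\gamma^k\varphi(K)$. We obtain
$$
\varphi(E)-\varphi(K)=z(H,K,E)\quad\text{in }D/p^\infty,\tag{5}
$$
$$
(\gamma^k-1)\,\varphi(K)=z(H,K,K^\gamma)\quad\text{in }(\mathbb Q/\mathbb Z_{(p)})\,u^k.\tag{6}
$$
Together these give the stated formula for $\varphi(E)$, up to a $\mathbb Z_{(p)}$-multiple of $u^k/(\gamma^k-1)$. It remains to show that this element lies in $D_{2k}+M_{k,\mathbb Q}$.

If $p-1$ does not divide $k$, then $\gamma^k-1$ is a unit and the claim is clear. Otherwise write $k=(p-1)m$, so that $\gamma^k-1$ is a unit times $pm$. Raising (2) to the $m$th power gives $v_1(E)^m\equiv u^k \pmod{pmD}$. Hence
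$$
\frac{u^k}{\gamma^k-1}=\frac{u^k-v_1(E)^m}{\gamma^k-1}+\frac{v_1(E)^m}{\gamma^k-1}\in D_{2k}+M_{k,\mathbb Q}.\qquad\square
$$

Equation (5) is the Behrens–Laures relation, in which $\varphi(K)$ plays the role of the constant term of $\varphi(E)$. Equation (6) solves for that term. The idea of recovering the constant term of a $p$-adic modular form is Serre's [Se]. Division by $\gamma^k-1$ is familiar from Adams's $e$-invariant [A1] and from Hilditch's construction.

**Proof of the Theorem.** Take $z$ and $z'$ from Lemma 1. We have $h_H=0$ and $\overline B_n^{K^\gamma}=\gamma^n\overline B^K_n$, so (4) gives
$$
\begin{aligned}
z(H,K,E)&=\sum a_{st}\,\big(\overline B^E_{s+1}-\overline B^K_{s+1}\big)\,\overline B^K_{t+1},\\
z'(H,K,E)&=-\sum a_{st}\,\overline B^K_{s+1}\,\big(\overline B^E_{t+1}-\overline B^K_{t+1}\big),\\
z(H,K,K^\gamma)&=\sum a_{st}\,(\gamma^{s+1}-1)\,\overline B^K_{s+1}\overline B^K_{t+1}.
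\end{aligned}
$$
The products $\overline B^K_{s+1}\overline B^K_{t+1}$ lie in $\mathbb Qu^k$, so they vanish in the target of $f$. By (1), the first two lines prove (a).

By Lemma 2, the first and third lines prove (b), because $k=s+t+2$ and
$$
-1+\frac{\gamma^{s+1}-1}{\gamma^k-1}=\frac{\gamma^{s+1}(1-\gamma^{t+1})}{\gamma^{k}-1}.\qquad\blacksquare
$$

## 4. Powell's other formulations

Nothing in this section is used above. It relates the Theorem to the other forms in which the results appear in [P]. Let $U$ be the universal law over $MU_*$. We use the Hattori–Stong theorem, which says that $MU_{*,\mathbb Q}\cap KU_*MU=MU_*$ [Sw, Chapter 20].

**Elliptic primitives.** Powell states (b) for the primitives of $Ell_*(P\wedge P)$. These are the same as the primitives of $MU_*(P\wedge P)$.

Indeed, an elliptic primitive is a rational homology class such that all the numbers $\langle\exp_E(S)^i\exp_E(T)^j\rangle$ lie in the coefficient ring. This condition is preserved by extension of scalars and by strict isomorphism. By the Tate isomorphism, the corresponding numbers for $K$ lie in $\mathbb Q[u^{\pm1}]\cap\Lambda((q))[u^{\pm1}]=KU_*$. Since $K\cong U$ over $KU_*MU$, those for $U$ lie in $MU_{*,\mathbb Q}\cap KU_*MU=MU_*$. So the class is an $MU$-primitive. The converse is clear.

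**Cobordism, including $p=3$.** The proof of Lemma 2 works unchanged for every odd prime if $(E,M,D)$ is replaced by $(U,MU_*,KU_*MU)$. So (b), with $U$ in place of $E$, gives the image of $\bar\varphi$ in
$$
(KU_*MU)_{\mathbb Q}\big/\big(KU_*MU+MU_{*,\mathbb Q}\big).\tag{7}
$$
By Hattori–Stong, $MU_*/(p^\infty,v_1^\infty)$ injects into this group. The formula therefore determines $\bar\varphi$ itself.

**Hilditch's map.** As an intermediate step, Powell computes Hilditch's map on all of $MU_*(P\wedge P)$ [P, Theorem 3.16, Proposition 3.17]. We have not constructed that map, but once it is given, this computation is also short.

Hilditch's theorem provides a map $\Theta\colon P_{-1}\wedge P\to L_1\mathbb S^{-4}/p^\infty$ that induces $\overline\Theta\colon P\wedge P\to\mathbb S^{-4}/(p^\infty,v_1^\infty)$ on cofibres. Its image in $KU/p^\infty$-cohomology is the reduction of
$$
\theta=W-\frac{h_K(T)}{\exp_KS},\qquad\text{where}\quad W=\sum_{s,t\ge0}\frac{\gamma^{s+1}-1}{\gamma^{s+t+2}-1}\,\overline B^K_{s+1}\overline B^K_{t+1}\frac{S^sT^t}{s!\,t!}.
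$$
Given $\mu\in MU_*(P\wedge P)$, lift it to $\tilde\mu$ as in Lemma 1, so that $\tilde\mu$ kills $h_K(T)/\exp_US$. The image of $\overline\Theta_*\mu$ in (7) is then
$$
\tilde\mu(\theta)=\mu\big((h_U-h_K)(S)\,h_K(T)+W\big),
$$
which is Powell's formula. For a primitive, the two summands are exactly the two terms of Lemma 2. Thus Hilditch's correction term is the transfer cocycle evaluated on $(H,K,K^\gamma)$, divided by $\gamma^k-1$.
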